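# Nef divisors on the Igusa compactification of $\mathcal A_g$

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

The Satake compactification of the moduli space $\mathcal A_g$ of principally polarised abelian varieties is very singular along its boundary, and Igusa [Ig1] proposed to blow that boundary up. The normalised blow-up $\mathcal A_g^{\rm Igu}$ is a toroidal compactification. It carries two natural classes: the bundle $L$ of modular forms of weight 1 and the exceptional divisor $D$. Let $s_g$ be the least $a$ for which $aL-D$ is nef.

Hulek [Hu] proved that $s_2=s_3=12$. The first half of the main theorem of Hulek and Sankaran [HS] says that the nef cone of $\mathcal A_4^{\rm Igu}$ is $\{aL-bD\mid a\ge 12b\ge0\}$. The second half concerns the Voronoi compactification, which is not treated here. For $g\le4$ the Igusa compactification equals the perfect cone compactification, and Shepherd-Barron [SB] showed that the latter has slope 12 in every genus. For $g\ge5$ the two spaces differ, and we know of no earlier determination of $s_g$.

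Our main result, Theorem 1.1, concerns $\mathcal A_g^{\rm Igu}$ in all genera. The description in [HS] remains true for $g=5$, but it fails for every $g\ge9$. In fact $s_9=18$, and
$$\tfrac34g+6\le s_g\le g+O(1).$$
The growth is caused by the lattice $E_8$. Genus 9 is also where Alexeev and Brunyate [AB] found that the Torelli map to $\mathcal A_g^{\rm Igu}$ is not regular. We do not obtain the exact value of $s_g$ in general: see Remark 1.2.

Section 1 fixes notation and states the theorem. Section 2 gives a criterion for nefness. It replaces the products of theta constants of Weissauer [Wei], used in [Hu] and [HS], by plurisubharmonic functions, and it handles all boundary strata in the same way. Section 3 contains the estimates for lattices that the criterion requires. Section 4 proves the theorem.

## 1 The Igusa compactification

We work over $\mathbb C$ with $\mathbb Q$-divisors, and compute multiplicities on the moduli stack. Put $e(x)=e^{2\pi ix}$. Quadratic forms are identified with symmetric matrices, and $\langle T,Q\rangle=\operatorname{tr}(TQ)$.

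Let $\Omega_g$ be the cone of positive semidefinite forms on $\mathbb R^g$ with rational radical. Let $\mathcal T_g$ be the set of positive definite half-integral matrices. An element $T\in\mathcal T_g$ is an integer-valued quadratic form $T(\ell)=\langle T,\ell^2\rangle$ on the integral linear forms $\ell$. Equivalently, $2T$ is the Gram matrix of a positive definite even lattice $M_T$. Define
$$\psi(Q)=\min_{T\in\mathcal T_g}\langle T,Q\rangle\qquad(Q\in\Omega_g),$$
and call $T$ *optimal* for $Q$ if it attains the minimum. The function $\psi$ is homogeneous, concave, increasing and $\mathrm{GL}(g,\mathbb Z)$-invariant. It satisfies $\psi(0\oplus Q)=\psi(Q)$.

The domains of linearity of $\psi$ form the central cone decomposition, which defines $\mathcal A_g^{\rm Igu}$ [Nam]. On the chart of a cone where $\psi=\langle T,\cdot\rangle$, the divisor $D$ has local equation $e(\langle T,\tau\rangle)$. The class $-D$ is ample relative to the Satake compactification, on which $L$ is ample [AMRT, Chapter IV]. Hence, for $g\ge2$,
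$$aL-bD\ \text{ is nef}\iff b\ge0\ \text{ and }\ a\ge s_gb,$$
and $aL-bD$ is ample when both inequalities are strict.

Since $\psi(0\oplus Q)=\psi(Q)$, taking the product with a fixed elliptic curve gives a morphism $\mathcal A_g^{\rm Igu}\to\mathcal A_{g+1}^{\rm Igu}$. It pulls $L$ and $D$ back to $L$ and $D$. Therefore
$$12\le s_g\le s_{g+1}.\tag{1}$$

**Theorem 1.1.**

1. *$\operatorname{Pic}(\mathcal A_5^{\rm Igu})\otimes\mathbb Q$ is spanned by $L$ and $D$, and*
$$\operatorname{Nef}(\mathcal A_5^{\rm Igu})=\{aL-bD\mid a\ge12b\ge0\}.$$
2. *On $\mathcal A_9^{\rm Igu}$ the class $aL-bD$ is nef if and only if $a\ge18b\ge0$. For $g\le8$ one has $s_g\le16$.*
3. *There is an absolute constant $C$ such that, for every $g\ge2$,*
$$12+6\left\lfloor\frac{g-1}{8}\right\rfloor\ \le\ s_g\ \le\ g+C.$$

**Remark 1.2.** The lower bound in (3) is attained for $g\le5$ and for $g=9$. It is natural to ask whether it is always attained. We have not proved this, even for $g=6,7,8$. For $g\ge6$ we make no claim about classes outside the span of $L$ and $D$.

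## 2 A criterion for nefness

Fix a decomposition $g=h+r$. Following [HS], an irreducible curve has *depth* $r$ if its general point lies over the stratum $\mathcal A_h$ of the Satake compactification. Write
$$\tau=\begin{pmatrix}\tau'&z\\ {}^tz&\tau''\end{pmatrix}\in\mathbb H_g,\qquad\tau'\in\mathbb H_h.$$
Let $P_h\subset\mathrm{Sp}(2g,\mathbb Z)$ be the stabiliser of the corresponding boundary component. It is generated by the integral translations, the elements of $\mathrm{GL}(g,\mathbb Z)$ preserving $\mathbb Z^h\oplus0$, and the inversion
$$(\tau',z,\tau'')\longmapsto(-\tau'^{-1},\ \tau'^{-1}z,\ \tau''-{}^tz\tau'^{-1}z).\tag{2}$$
We write $j(\gamma,\tau)$ for the automorphy factor of $L$.

**Proposition 2.1.** *Let $a\in\mathbb Q$. Suppose that $u$ is a plurisubharmonic function on $\mathbb H_g$ with the following properties.*

*(a) $u(\gamma\tau)=u(\tau)+a\log|j(\gamma,\tau)|$ for $\gamma\in P_h$.*

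*(b) For each compact set $\mathcal K$ of positive definite matrices, $u(\tau)+2\pi\psi(S)$ is bounded above on the pairs $(\tau,S)$ with $S$ positive definite and $\operatorname{Im}\tau\in\mathcal K+S$.*

*(c) For each $\tau$ and each $S\in\Omega_g$ with radical $\mathbb R^h\oplus0$, the quantity $u(\tau+itS)+2\pi t\psi(S)$ is bounded below as $t\to+\infty$.*

*Then $aL-D$ has non-negative degree on every curve of depth $r$.*

*Proof.* We may pull back to the smooth level 3 compactification $X$ given by a basic projective refinement of the central cone decomposition. Let $\mathcal X$ be the interior of the closure of $\mathbb H_g/3\operatorname{Sym}_g(\mathbb Z)$ in the associated torus embedding.

By the construction of $X$ [AMRT, Chapter III], it is covered by local isomorphisms $\mathcal X\to X$, one for each zero-dimensional cusp. Suppose that two points of these charts lie in orbits of cones whose general form has radical $\mathbb R^h\oplus0$, and have the same image in $X$. Then the identification of their neighbourhoods is induced by an element of $P_h$.

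Let $p\in\mathcal X$ lie in the orbit of an arbitrary cone $\sigma$, and let $\psi=\langle T,\cdot\rangle$ on $\sigma$. Near $p$, the singular metric $\|F\|=|F|e^{-u}$ on $aL-D$ has local weight
$$w=u+2\pi\langle T,\operatorname{Im}\tau\rangle.$$
Points near $p$ have $\operatorname{Im}\tau=Y_0+S$, where $S\in\sigma$ and $Y_0$ lies in a compact set of positive definite matrices. Applying (b) to $\frac12Y_0+S$ gives
$$u(\tau)\le-2\pi\psi(\tfrac12Y_0+S)+O(1)\le-2\pi\langle T,S\rangle+O(1).$$
So $w$ is bounded above near $p$, and it extends uniquely across the boundary as a plurisubharmonic function.

Now suppose that a form $S$ in the relative interior of $\sigma$ has radical $\mathbb R^h\oplus0$. Then $p$ is the limit of a path $\tau+itS$. By (c) and upper semicontinuity, $w(p)>-\infty$.

Take a curve of depth $r$ in $X$ and cover its normalisation by small discs. Lift each disc to $\mathcal X$. Using $\mathrm{GL}(g,\mathbb Z)$, arrange that the cone of its general point has radical $\mathbb R^h\oplus0$. The restriction of $w$ to the disc is subharmonic and not identically $-\infty$. By (a), these restrictions define a single metric on the pullback of $aL-D$. Its curvature is a non-negative measure, so the degree is non-negative. ∎

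For $Q\in\Omega_h$ put
$$I(Q)=\int_{\mathbb R^h/\mathbb Z^h}\min_{q\in\mathbb Z^h}Q(x+q)\,dx.$$
For definite $Q$ this is the mean square length on the Voronoi cell. The function $I$ is superadditive, and $I(\ell^2)\ge1/12$ for every non-zero integral $\ell$. For $\tau'\in\mathbb H_h$ put
$$\vartheta(\tau')=\int_{[0,1]^{2h}}\log|\Theta_m(\tau',0)|\,dm,$$
where $\Theta_m$ is the theta function with real characteristic $m=(m',m'')$. This is the continuous form of Weissauer's products. Its relation with $I$ is known: see de Jong and Shokrieh [dJS].

**Lemma 2.2.** *The function $\vartheta$ is finite and plurisubharmonic, and $\vartheta(\gamma\tau')=\vartheta(\tau')+\frac12\log|j(\gamma,\tau')|$ for $\gamma\in\mathrm{Sp}(2h,\mathbb Z)$. If $\operatorname{Im}\tau'=Y_0+S$, with $S\in\Omega_h$ and $Y_0$ in a compact set of positive definite matrices, then $\vartheta(\tau')\le-\pi I(S)+O(1)$.*

*Proof.* Up to a smooth positive factor, $|\Theta_m(\tau',0)|$ equals $|\Theta_0(\tau',\tau'm'+m'')|$. The logarithm of this is integrable in $m$, so $\vartheta$ is finite. It is an average of plurisubharmonic functions that are locally uniformly bounded above, so it is plurisubharmonic.

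In the theta transformation formula [Ig2], $\gamma$ acts on characteristics by a measure-preserving map of $\mathbb R^{2h}/\mathbb Z^{2h}$. This gives the transformation law. The last assertion follows from
$$|\Theta_m(\tau',0)|\le e^{-\pi\min_qS(q+m')}\sum_qe^{-\pi Y_0(q+m')}.\qquad∎$$

For a primitive sublattice $N\subset\mathbb Z^g$, let $Q/N$ be the form $x\mapsto\min_{y\in N\otimes\mathbb R}Q(x+y)$ on $\mathbb Z^g/N$. It is increasing and superadditive in $Q$.

**Corollary 2.3.** *Let $a>0$ be rational. Suppose that*
$$\psi(Q)\le\psi(Q/N)+a\,I(Q|_N)\tag{3}$$
*for all positive definite $Q$ and all primitive $N\subset\mathbb Z^g$. Then $s_g\le a$.*

*Proof.* For each $h$, take $N=\mathbb Z^h\oplus0$ and
$$u(\tau)=2a\,\vartheta(\tau')-2\pi\,\psi\big((\operatorname{Im}\tau)/N\big).$$
The second term is a convex function of $\operatorname{Im}\tau$, hence plurisubharmonic. The group $P_h$ acts on $(\operatorname{Im}\tau)/N$ through $\mathrm{GL}(r,\mathbb Z)$, so Lemma 2.2 gives (a). Condition (b) follows from Lemma 2.2 and (3) applied to $S$. The quantity in (c) is finite and independent of $t$. ∎

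## 3 Estimates for the support function

All lattices are positive definite, and determinants are Gram determinants. Hermite's constants satisfy
$$\gamma_m^m=1,\ \tfrac43,\ 2,\ 4,\ 8,\ \tfrac{64}3,\ 64,\ 256\qquad(m=1,\dots,8)$$
[CS, Chapter 1]. By Cohn and Elkies [CE], a sphere packing in $\mathbb R^9$ has centre density at most $0.05900$. Hence $\gamma_9\le4(0.059)^{2/9}<2.133$.

A lattice is *semistable* if none of its sublattices has a smaller value of $\det^{1/\operatorname{rank}}$. Every lattice $N$ has a *canonical filtration* $0=N_0\subset\dots\subset N_q=N$, due to Stuhler and Grayson [Gr]. Its pieces $N_j/N_{j-1}$ are semistable, of ranks $m_j$ and determinants $d_j^{m_j}$, with $d_1<\dots<d_q$.

### 3.1 Second moments

Let $V_k$ be the volume of the unit ball in $\mathbb R^k$, and put $\theta_k=\frac{12}{k+2}V_k^{-2/k}$. For $k=1,\dots,9$ the values, rounded down, are
$$1,\ 0.954,\ 0.923,\ 0.900,\ 0.882,\ 0.867,\ 0.855,\ 0.845,\ 0.8367.$$
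The first part of the next lemma is Zador's sphere bound.

**Lemma 3.1.** *A lattice $N$ of rank $h$ satisfies $12I(N)\ge h\theta_h(\det N)^{1/h}$. If $h\le9$, then also $12I(N)\ge\theta_9\sum_jm_jd_j$.*

*Proof.* Among probability densities on $\mathbb R^k$ bounded by $\Delta^{-1/2}$, the uniform density on a ball has the least second moment, namely $k\theta_k\Delta^{1/k}/12$. This proves the first assertion.

Let $U$ be uniformly distributed on the Voronoi cell. Let $U_1,\dots,U_q$ be its orthogonal components along the filtration, and write $12\,\mathbb E|U_i|^2=\theta_9m_id_i\xi_i$. The vector $(U_j,\dots,U_q)$ is uniformly distributed modulo $N/N_{j-1}$, so its density is at most $\prod_{i\ge j}d_i^{-m_i/2}$.

Rescale each $U_i$ by $(d_i\xi_i)^{-1/2}$ and apply the bound above, with $k=\sum_{i\ge j}m_i$. Since $\theta_k\ge\theta_9$, we get $\prod_{i\ge j}\xi_i^{m_i}\ge1$. Hence $\sum_{i\ge j}m_i(\xi_i-1)\ge0$ for every $j$. As the $d_i$ increase, summation by parts gives $\sum_im_id_i(\xi_i-1)\ge0$. ∎

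### 3.2 Five variables

There are three perfect forms in five variables [Vo]. Normalise them to have minimum 1. Two of them, belonging to $A_5$ and $D_5$, lie in $\mathcal T_5$. On their perfect cones $\psi(\sum c_\ell\ell^2)=\sum c_\ell$, where $\ell$ runs over the minimal vectors.

For the third, identify $\mathbb Z^5$ with
$$\Big\{z\in\mathbb Z^6\cup(\tfrac12+\mathbb Z)^6\ \Big|\ \sum z_i=0\Big\}.$$
This lattice has determinant $3/2$ for the form $\sum z_i^2$. The integral linear forms are the $\sum a_iz_i$ with $a\in\mathbb Z^6$ and $\sum a_i$ even. The third perfect form is
$$T_0(a)=\tfrac34\sum a_i^2-\tfrac18\Big(\sum a_i\Big)^2.$$
Its cone is spanned by the 15 linearly independent forms $(z_i+z_j)^2$. Their sum is $R=4\sum z_i^2$, of determinant $1536$.

**Lemma 3.2.** *If $Q=\sum c_{ij}(z_i+z_j)^2$ with $c_{ij}\ge0$, then $\psi(Q)=\sum c_{ij}+\min c_{ij}$. Moreover, every $Q\in\Omega_5$ has an optimal $T$ for which the forms $\ell^2$ with $T(\ell)=1$ span the space of all quadratic forms.*

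*Proof.* Since $T_0(z_3-z_4)=3/2$, no element of $\mathcal T_5$ equals 1 on all the $z_i+z_j$. This gives the inequality $\ge$.

The form
$$T_{12}(a)=\tfrac12(a_1-a_2)^2+\tfrac12\sum_{k=3}^6\Big(a_k-\frac{a_1+a_2}2\Big)^2$$
lies in $\mathcal T_5$. It equals 2 on $z_1+z_2$ and 1 on the other $z_i+z_j$. Permuting the indices gives the inequality $\le$.

Also $T_{12}(z_3-z_4)=1$. The form $(z_3-z_4)^2$ is not in the span of those 14 squares, because $T_{12}-T_0$ vanishes on them but not on it. So $T_{12}$ has the spanning property. The forms of $A_5$ and $D_5$ have it because they are perfect. ∎

**Proposition 3.3.** *For $g=5$, inequality (3) holds with $a=12$.*

*Proof.* Let $N$ have rank $h\ge1$, and put $r=5-h$. The function $F(Q)=\psi(Q/N)+12I(Q|_N)$ is homogeneous and superadditive. By Lemma 3.2, every $Q$ can be written as $\sum c_\ell\ell^2+cR'$ with non-negative coefficients, where $R'$ is equivalent to $R$ and $\psi(Q)=\sum c_\ell+16c$. It is therefore enough to prove $F(\ell^2)\ge1$ and $F(R')\ge16$.

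If $\ell|_N=0$, the first term of $F(\ell^2)$ is at least 1. Otherwise the second term is.

Every $T\in\mathcal T_r$ has $\det T\ge\gamma_r^{-r}$. So the inequality of the means gives $\psi(R'/N)\ge r\gamma_r^{-1}\det(R'/N)^{1/r}$. Combining this with Lemma 3.1 in the same way yields
$$F(R')\ge5\big(1536\,\theta_h^h/\gamma_r^r\big)^{1/5}\ge5\cdot384^{1/5}>16.$$
Here $\gamma_0^0=1$, and we used $\theta_h^h/\gamma_r^r\ge1/4$ for $1\le h\le5$. ∎

### 3.3 At most nine variables

We use the following standard fact.

**Lemma 3.4.** *An even lattice $M$ of rank $r$ embeds in an even unimodular lattice of rank $n$ whenever $8\mid n$ and $n\ge r+3$. If $m\in\{10,11\}$ and $m\ge r+3$, it embeds in $D_m$ or in $E_8\oplus D_{m-8}$.*

*Proof.* Let $\Gamma$ be $E_8^{n/8}$ or $D_m$. It is a maximal even lattice. Since the codimension is at least 3, the space $\Gamma\otimes\mathbb Q$ represents $M\otimes\mathbb Q$ [OM, §§63, 66]. So $M$ lies in a maximal even lattice in $\Gamma\otimes\mathbb Q$, and all such lattices belong to the genus of $\Gamma$ [OM, §91].

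The genus of $D_m$ consists of the even sublattices of the unimodular lattices of rank $m$. For $m=10,11$ these unimodular lattices are $\mathbb Z^m$ and $E_8\oplus\mathbb Z^{m-8}$ [CS, Chapter 16]. ∎

**Lemma 3.5.** *Let $Q$ be positive definite in $r\le8$ variables. There is an optimal $T$ such that $M_T$ embeds in $E_8\oplus D_3$. If $r\le7$, there is one such that $M_T$ embeds in $E_8$.*

*Proof.* If an optimal form is the average of two elements of $\mathcal T_r$, then both are optimal. Start with any optimal $T$. Apply Lemma 3.4, with $m=11$ if $r=8$ and with $m=10$ otherwise.

Suppose first that some optimal $M_T$ embeds in some $D_m$, and take $m$ minimal. Then $T=\frac12\sum_{i=1}^mu_i^2$, where the $u_i$ are integral linear functions on $M_T$ with even sum. Replace two of them, $u_i$ and $u_j$, by the single function $u_i\pm u_j$. This gives two integer-valued forms with average $T$. By minimality, one of them is degenerate.

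If $m\ge r+2$, we can choose $i,j$ so that the other functions still span, which is a contradiction. If $m\le8$, then $D_m\subset E_8$. The remaining case is $m=9$, $r=8$, in which $M_T$ spans a hyperplane $\sum a_iu_i=0$. Degeneracy forces $a_i=\pm a_j$ for all $i,j$. So $M_T$ embeds in $A_8\subset E_8$.

It remains to treat $r\le7$ with $M_T\subset E_8\oplus D_2=E_8\oplus A_1\oplus A_1$. Then $T=\frac12|\iota|^2+v_1^2+v_2^2$, with homomorphisms $\iota\colon M_T\to E_8$ and $v_i\colon M_T\to\mathbb Z$. Choose a root $\alpha$ outside the span of the image of $\iota$. Both maps $\iota\pm v_1\alpha$ have kernel $\ker\iota\cap\ker v_1$. So the forms $\frac12|\iota\pm v_1\alpha|^2+v_2^2$ are positive definite. Their average is $T$, so they are optimal. Now absorb $v_2$ in the same way. ∎

**Lemma 3.6.** *Let $Q$ be positive definite in $g\le9$ variables, and let $v$ be a primitive vector. Put $\rho=1$ if $g\le8$ and $\rho=3/2$ if $g=9$. Then*
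$$\psi(Q)\le\psi(Q/\mathbb Zv)+\rho\,Q(v).$$

*Proof.* Let $\Gamma=E_8$ if $g\le8$ and $\Gamma=E_8\oplus D_3$ if $g=9$. We claim that, for every point $y$, the points of $\Gamma$ within distance $\sqrt{2\rho}$ of $y$ affinely span $\Gamma\otimes\mathbb R$.

The lattices $E_8$ and $D_3$ have covering radius 1. Their Delaunay cells are regular simplices and regular cross-polytopes of edge $\sqrt2$ [CS, Chapters 4, 21]. If $y$ lies in a simplex, all its vertices are within $\sqrt2$ of $y$.

If $y$ lies in a cross-polytope with vertices $\pm e_1,\dots,\pm e_n$, we may assume that $y_1\ge\dots\ge y_n\ge0$ and $\sum y_i\le1$. Since $n\ge3$, we have $|y|^2\le y_1\le1-2y_n$. Hence $e_1,\dots,e_n,-e_n$ are all within $\sqrt2$ of $y$.

This proves the claim for $E_8$. For $E_8\oplus D_3$, pair these points in either factor with a nearest point in the other.

Now take $v$ to be the first basis vector, and write
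$$Q=Q(v)\begin{pmatrix}1&{}^tx\\x&x\,{}^tx\end{pmatrix}+(0\oplus Q''),\qquad Q''=Q/\mathbb Zv.$$
By Lemma 3.5, some optimal form for $Q''$ comes from an embedding $\iota\colon\mathbb Z^{g-1}\to\Gamma$. Its image spans a proper subspace. By the claim, there is $w\in\Gamma$ outside that subspace with $|w+\iota(x)|^2\le2\rho$.

Let $2T$ be the Gram matrix of $w$ followed by the images of the basis vectors of $\mathbb Z^{g-1}$. Then $T\in\mathcal T_g$ and
$$\langle T,Q\rangle=\psi(Q'')+\tfrac12Q(v)\,|w+\iota(x)|^2.\qquad∎$$

For a basis of a lattice, let $t_1,t_2,\dots$ be the squared lengths of its Gram–Schmidt vectors. Define $\beta_m$ by the first row of the following table. The other two rows are used in the next proof.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $\beta_m$ | 1 | 2.021 | 3.061 | 4.142 | 5.249 | 6.406 | 7.614 | 8.897 | 10.227 |
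| (B) | | | | 4.13 | 5.22 | 6.38 | 7.58 | 8.85 | 10.15 |
| (C) | | | 3.06 | 4.12 | 5.16 | 6.26 | 7.37 | 8.55 | 9.77 |

Note that $\beta_m/m$ increases and that $\beta_m\ge1+\beta_{m-1}$.

**Lemma 3.7.** *A semistable lattice $P$ of rank $m\le9$ and determinant 1 has a basis with $t_1\le\gamma_m$ and $\sum t_i\le\beta_m$.*

*Proof.* We use induction on $m$. Begin the basis with a shortest vector $v$, so that $t=|v|^2\in[1,\gamma_m]$. Continue it with lifts of the bases given by induction for the pieces of the canonical filtration of $P/\mathbb Zv$. This quotient has determinant $1/t$. If it is semistable, then $\sum t_i$ is at most
$$t+\beta_{m-1}t^{-1/(m-1)}.\tag{A}$$

Otherwise every piece has rank at most $m-2$. So $\sum t_i\le t+c\sum m_jd_j$, where $c=\beta_{m-2}/(m-2)$. The last piece is a quotient of $P$, so all $d_j\le1$. Also $\prod d_j^{m_j}=1/t$.

If $m_1\ge2$, the two smallest of the $d_j$, counted with multiplicity, are equal. By convexity, the sum only grows if we raise all the others to 1 and lower these two so as to keep the product fixed. This gives the bound
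$$t+c\,(m-3+2t^{-1/2}).\tag{B}$$

If $m_1=1$, the same argument gives
$$t+c\,(m-2+t^{-1}).\tag{C}$$
Every non-zero vector of $P/\mathbb Zv$ has squared length at least $3t/4$. So in case (C) we have $3t/4\le d_1\le1$, and $t\le\min(4/3,\gamma_m)$.

The three expressions are convex in $t$, and at $t=1$ they are at most $1+\beta_{m-1}$. At the right endpoints, with $2.133$ in place of $\gamma_9$, they are bounded by the three rows of the table respectively. ∎

**Proposition 3.8.** *Inequality (3) holds with $a=16$ if $g\le8$, and with $a=18$ if $g=9$.*

*Proof.* Apply Lemma 3.7 to the pieces of the canonical filtration of $(N,Q|_N)$ to obtain a basis of $N$. Divide out its vectors one at a time, using Lemma 3.6. This gives
$$\psi(Q)-\psi(Q/N)\le\sum_j\beta_{m_j}d_j+\tfrac12\gamma_{m_1}d_1,\tag{4}$$
where the last term may be omitted if $g\le8$. In that case Lemma 3.1 completes the proof, since $\beta_m\le1.113\,m<\frac43\theta_9m$ for $m\le8$.

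Let $g=9$. Lemma 3.1 gives $18I(N)\ge1.255\sum m_jd_j$. Put $\varepsilon_m=1.255\,m-\beta_m$. For $m=1,\dots,9$ these numbers are
$$0.255,\ 0.489,\ 0.704,\ 0.878,\ 1.026,\ 1.124,\ 1.171,\ 1.143,\ 1.068.$$
It suffices to have $\sum\varepsilon_{m_j}d_j\ge\frac12\gamma_{m_1}d_1$. This holds if $m_1\ge3$, because then $\varepsilon_{m_1}\ge\frac12\gamma_{m_1}$. It also holds if there is a second piece, because $d_2>d_1$, $\varepsilon_{m_2}\ge\frac14$ and $\varepsilon_{m_1}+\frac14\ge\frac12\gamma_{m_1}$.

There remain the semistable $N$ of rank 1 or 2. In rank 1 the right side of (4) is $\frac32d_1=18I(N)$. In rank 2 it is less than $2.6\,d_1$, whereas $18I(N)\ge3\theta_2d_1>2.8\,d_1$. ∎

### 3.4 Any number of variables

The next proof combines Blichfeldt's averaging argument with two standard bounds for point configurations. The second is an instance of Delsarte's method.

**Proposition 3.9.** *There is a positive integer $C_0$ such that $\psi(Q)\le(h+C_0)I(Q)$ for all $h$ and all positive definite $Q$ in $h$ variables.*

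*Proof.* Let $\Lambda$ be the lattice $(\mathbb Z^h,Q)$, and write $I=I(Q)$. Average the inequality $\operatorname{dist}(x,\Lambda)\le\operatorname{dist}(y,\Lambda)+\operatorname{dist}(x-y,\Lambda)$ over $y$. This shows that the covering radius is at most $2\sqrt I$.

Choose $v_1,\dots,v_h$ successively, with $v_i$ a shortest lattice vector outside the span of the earlier ones. Choose $v_0\equiv\sum v_i\pmod{2\Lambda}$ with $|v_0|^2\le16I$. Then $\frac12\sum_{i=0}^hv_i\,{}^tv_i\in\mathcal T_h$, so
$$\psi(Q)\le8I+\tfrac12\sum_{i=1}^h|v_i|^2.\tag{5}$$

Fix $1\le k\le h$, and put $\lambda=|v_{h-k+1}|$. Suppose that a ball of radius $d$ in $\mathbb R^h$ contains at most $m$ points with mutual distances at least $\lambda$. We claim that
$$d^2\le(1+2/k)\,m^{2/k}I.\tag{6}$$

Let $W$ be the span of $v_1,\dots,v_{h-k}$. Points in different cosets of $\Lambda\cap W$ in $\Lambda$ are at distance at least $\lambda$. Let $\mu(t)$ be the mean number of cosets within distance $t$ of a point, so that $\mu(d)\le m$.

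The number $\mu(t)$ is proportional to the volume of the $t$-neighbourhood of $\Lambda\cap W$, taken modulo $\Lambda\cap W$. Stretching $W^\perp$ by $d/t$ therefore gives $\mu(t)\le m(t/d)^k$ for $t\le d$.

Put $t_0=dm^{-1/k}$. For $t\le t_0$, a random point is within distance $t$ of $\Lambda$ with probability at most $(t/t_0)^k$. Hence $I\ge\frac k{k+2}t_0^2$, which is (6). We apply (6) with two choices of $d$.

*First choice.* Any $m$ such points satisfy $\binom m2\lambda^2\le m^2d^2$. For $d^2=\frac k{k+1}\cdot\frac{\lambda^2}2$ this gives $m\le k+1$. So
$$\tfrac12\lambda^2\le\Big(1+O\Big(\frac{\log2k}k\Big)\Big)I.\tag{7}$$

*Second choice.* Put $n=h+1$, $\delta=(2n)^{-1/2}$ and $d^2=\lambda^2/(2-2\delta)$. Lift $m$ such points to a hemisphere of radius $d$ in $\mathbb R^n$ and rescale. We get unit vectors $x_i$ with $x_i\cdot x_j\le\delta$ for $i\ne j$.

Let $\nu_p$ be the mean of $(x_i\cdot x_j)^p$ over all pairs $(i,j)$. It is the squared norm of the mean of the tensors $x_i^{\otimes p}$. Contracting two indices and using Cauchy–Schwarz gives $\nu_2\ge1/n$ and $\nu_3\ge\nu_1/n\ge0$.

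The polynomial $(t-\delta)(t+\delta)^2$ is non-positive for $t\le\delta$ and at most 2 at $t=1$. Therefore
$$2/m\ge\nu_3+\delta\nu_2-\delta^2\nu_1-\delta^3\ge\delta^3.$$
For $k\ge h/2$, inequality (6) now gives
$$\tfrac12\lambda^2\le\Big(1-\delta+O\Big(\frac{\log2h}h\Big)\Big)I.\tag{8}$$

Use (7) for $k<h/2$ and (8) for $k\ge h/2$. Then (5) gives
$$\psi(Q)\le\big(h-\tfrac12h\delta+O(\log^22h)\big)I.$$
Since $h\delta$ has order $\sqrt h$, the proposition follows. ∎

## 4 Proof of the main result

### 4.1 The lower bound

**Proposition 4.1.** *For $k\ge1$ we have $s_{8k+1}\ge12+6k$.*

*Proof.* Put $r=8k$ and $\rho=1+k/2$. Identify $M=E_8^k$ with $\mathbb Z^r$. Let $G$ be its Gram matrix, and write $x\cdot y={}^txGy$.

In the usual coordinates for $E_8$, take
$$y_1=(1,0^7),\qquad y_2=\big((\tfrac12)^4,0^4\big),\qquad y_3=y_2-y_1.$$
These are unit vectors in $\frac12E_8$. For $w\in E_8$, the number $|y_i+w|^2$ is a non-zero integer. Put $x_i=(y_i,\dots,y_i)$. Then $x_1,x_2,x_3$ are the non-zero elements of a subgroup of order 4 in $\frac12M/M$, and each has squared distance $k$ from $M$.

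Let $S=0\oplus G^{-1}$. For $T''\in\mathcal T_r$, the number $\langle T'',G^{-1}\rangle$ is an integer. By the inequality of the means it is at least $r/2$, with equality only for $2T''=G$.

Let $x$ be one of the $x_i$, and put $Q_x=\begin{pmatrix}1&{}^tx\\x&x\,{}^tx\end{pmatrix}$. We claim that
$$\psi(Q_x+\rho S)\ge\rho+\rho r/2.\tag{9}$$
If the lower right block of $T\in\mathcal T_{r+1}$ is not $G/2$, then already $\langle T,\rho S\rangle\ge\rho(r/2+1)$. Otherwise, since $G$ is unimodular,
$$T=\begin{pmatrix}n&\frac12{}^t(Gw)\\\frac12Gw&\frac12G\end{pmatrix}$$
with $w\in M$ and $n>\frac12w\cdot w$. Both sides of this inequality are integers. So
$$\langle T,Q_x\rangle=n+w\cdot x+\tfrac12x\cdot x\ge1+\tfrac12|w+x|^2\ge\rho.$$
This proves (9).

Let $a>s_{r+1}$ be rational, and choose $m$ so that $m(aL-D)$ has no base points. Its sections are modular forms $F$ of weight $am$. By the local equations of $D$, every index $T$ occurring in the Fourier expansion of $F$ satisfies
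$$\langle T,Q\rangle\ge m\psi(Q)\qquad(Q\in\Omega_{r+1}).\tag{10}$$

The form $G/2$ is optimal for all forms near $G^{-1}$. So equality in (10) at $Q=S$ forces the lower right block of $T$ to be $mG/2$. Write $\tau'=t\in\mathbb H_1$, and regard $z$ as a vector in $M\otimes\mathbb C$. At the boundary point $\lim_{s\to\infty}(\tau+isS)$, the value of the section $F$ is then a non-zero multiple of the Fourier–Jacobi coefficient of index $mG/2$,
$$\varphi(t,z)=\sum_{n,w}c(n,w)\,e(nt+w\cdot z).$$
We may therefore choose $F$ so that $\varphi(t,x_1t+x_2)$ is not identically zero.

Put
$$f_{x,x'}(t)=e\big(\tfrac m2(x\cdot x)t\big)\,\varphi(t,xt+x').$$
By the transformation law of Jacobi forms, $|f_{x,x'}(t)|(\operatorname{Im}t)^{am/2}$ depends only on $t$ and the classes of $x,x'$ modulo $M$. It is invariant under $\mathrm{SL}(2,\mathbb Z)$, acting on $t$ and linearly on $(x,x')$. The six pairs $(x_i,x_j)$ with $i\ne j$ form one orbit modulo $M$. Hence $f=\prod_{i\ne j}f_{x_i,x_j}$ is not identically zero, and $|f|(\operatorname{Im}t)^{3am}$ is invariant.

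By (9) and (10), $c(n,w)\ne0$ implies $n+w\cdot x_i+\frac m2x_i\cdot x_i\ge m\rho$. So $f=O(|e(t)|^{6m\rho})$ at the cusp.

Let $\Delta$ be the cusp form of weight 12. The function $|f|/|\Delta|^{am/2}$ is subharmonic, $\mathrm{SL}(2,\mathbb Z)$-invariant and not identically zero. By the maximum principle it cannot tend to zero at the cusp. Therefore $6m\rho\le am/2$, that is, $a\ge12+6k$. ∎

Together with (1), this proves the lower bound in Theorem 1.1(3).

### 4.2 Genus five

By Corollary 2.3, Proposition 3.3 and (1), we have $s_5=12$.

Since $\operatorname{Pic}(\mathcal A_5)\otimes\mathbb Q=\mathbb QL$ [Mu], every class on $\mathcal A_5^{\rm Igu}$ is the sum of a multiple of $L$ and a $\mathbb Q$-Cartier boundary divisor. The latter is given by a $\mathrm{GL}(5,\mathbb Z)$-invariant function $\chi$ that is linear on the central cones. This function takes a single value $b$ on all primitive squares $\ell^2$. By Lemma 3.2, the squares in each maximal central cone span the whole space. Hence $\chi=b\psi$. This proves Theorem 1.1(1).

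### 4.3 Genus at most nine

Corollary 2.3 and Proposition 3.8 give $s_g\le16$ for $g\le8$, and $s_9\le18$. Proposition 4.1 gives $s_9\ge18$. This proves Theorem 1.1(2).

### 4.4 The upper bound

Here we use the fact that the theta functions of second order have no common zero. They enter [SB] in a different way, through Kummer varieties.

**Proposition 4.2.** *For every $g$ we have $s_g\le g+10+C_0$.*

*Proof.* Fix $g=h+r$, and choose a multiple $n$ of 8 with $r+3\le n\le r+10$. Let $G$ run through Gram matrices of the finitely many even unimodular lattices of rank $n$, one for each. Let $B$ run through the integral $n\times r$ matrices of rank $r$, and $\epsilon$ through the $n\times h$ matrices modulo 2.

For an integral $n\times h$ matrix $W$, put $T_{G,B,W}=\frac12\,{}^t(W|B)\,G\,(W|B)$. Define
$$F_{G,B,\epsilon}(\tau)=\sum_{W\equiv\epsilon\ (2)}e\big(\tfrac12\langle T_{G,B,W},\tau\rangle\big),\qquad\Phi=\sum_{G,B,\epsilon}|F_{G,B,\epsilon}|^2.$$
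These sums converge locally uniformly. So the function
$$u(\tau)=\log\Phi(\tau)+2(h+C_0)\,\vartheta(\tau')$$
is plurisubharmonic. We check the conditions of Proposition 2.1 with $a=n+h+C_0$.

(a) An integral translation multiplies each $F_{G,B,\epsilon}$ by a sign. An element of $\mathrm{GL}(g,\mathbb Z)$ preserving $\mathbb Z^h\oplus0$ permutes these functions. By Poisson summation in $W$, the inversion (2) transforms the vector $(F_{G,B,\epsilon})_\epsilon$ by $\det(\tau'/i)^{n/2}$ times the matrix
$$2^{-nh/2}\Big((-1)^{\operatorname{tr}({}^t\epsilon\,G\epsilon')}\Big)_{\epsilon,\epsilon'}.$$
This matrix is unitary because $G$ is unimodular. Thus $\Phi(\gamma\tau)=|j(\gamma,\tau)|^n\Phi(\tau)$ for $\gamma\in P_h$. Lemma 2.2 gives the rest.

(b) Let $\operatorname{Im}\tau=Y_0+S$ with $Y_0\in\mathcal K$. Bounding each term by its absolute value gives
$$\log\Phi(\tau)\le-2\pi\min_{G,B,W}\langle T_{G,B,W},S\rangle+O(1).$$
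Let $T'\in\mathcal T_h$ be optimal for the upper left block of $S$. By Lemma 2.2 and Proposition 3.9,
$$2(h+C_0)\,\vartheta(\tau')\le-2\pi\langle T'\oplus0,S\rangle+O(1).$$
The matrix $T_{G,B,W}$ is half-integral and positive semidefinite, and its lower right block is definite. Hence $T_{G,B,W}+(T'\oplus0)\in\mathcal T_g$. Adding the two estimates gives $u\le-2\pi\psi(S)+O(1)$.

(c) Let $S=0\oplus S''$. By Lemma 3.4, an optimal form for $S''$ equals $\frac12{}^tBGB$ for some $G$ and $B$. For this choice,
$$|F_{G,B,\epsilon}(\tau+itS)|^2=e^{-2\pi t\psi(S)}\,|F_{G,B,\epsilon}(\tau)|^2.$$
Up to a common non-zero factor, the numbers $F_{G,B,\epsilon}(\tau)$ are the values at one point of the $2^{nh}$ second order theta functions with period matrix $G\otimes\tau'$. These form a basis of the sections of twice a principal polarisation, so they have no common zero. Also $\vartheta(\tau')$ is finite and independent of $t$. This proves (c).

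Since $L$ is nef and $n+h+C_0\le g+10+C_0$, the class $(g+10+C_0)L-D$ has non-negative degree on curves of every depth. ∎

This completes the proof of Theorem 1.1.
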